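\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Optimal Learning under Screening:\\ A Short Proof for Binary Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does learning designed for consumers lead a monopolist to offer a
continuous product line with at most one isolated group of buyers below it?
\citet{K} establishes this structure for binary priors and gives conditions
under which the isolated group is served or excluded. We give a short,
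self-contained proof of all three parts of that theorem. We let the designer
choose values and virtual values jointly, with no monotonicity requirement,
and show by one rearrangement that this does not raise her payoff. For a
fixed lowest trading value, the relaxed problem is linear. At an optimum,
each buyer's virtual value maximizes a function of one variable with two
branches. One branch yields the product line, the other yields the basic
product, and the kink between them yields the gap in quality. The conditions
for inclusion and exclusion follow by comparison with distributions on at
most three points.
\end{abstract}

\section{Introduction}

Advice to consumers changes what firms find worth selling. Suppose a review
site helps small businesses judge how much they need advanced accounting
software. If enough of them conclude that their needs are modest, the vendor
offers a cheap edition, and that edition limits the price of the full one. A
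site acting for its readers must take this response into account. What should
it tell them?

Theorem~1 of \citet{K} answers this question when valuations take two values.
Every optimal policy spreads posterior values over an interval on which all
types buy different qualities, and ends with an atom at the highest
valuation. At most one further atom lies below the interval. Its buyers
either purchase a basic product or are excluded, and each outcome is forced
on some region of priors.

The original proof proceeds by local improvements. Separate arguments rule
out bunching, separation below an atom, accumulating atoms, and adjacent
atoms. Variations that preserve monotonicity then give an Euler equation, and
further perturbations treat each end of the separating interval. The
inclusion region is found by comparing solutions of differential equations,
and the exclusion region uses an auxiliary optimization problem.

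Our proof has two steps. First, we remove the seller's incentive constraints
from the variational argument. We allow any joint distribution of values and
virtual values that satisfies a lower and an upper bound after sorting, and
call it a \emph{plan}. Every plan is weakly improved upon by an actual
posterior distribution. An optimum must therefore withstand deviations that
ignore monotonicity, and we need not compute the seller's response to them.

Second, plans with the same lower bound form a convex set on which the
objective is linear. The mean therefore has a global price, and virtual
values can be changed freely on short intervals of ranks. The result is a
pointwise maximization rule. From this rule we read off the lower atom, both
gaps above it, strict separation, and the top atom. The same price on the
mean gives the inclusion region. The only result on screening that we take as
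given is the standard formula for the seller's optimal menu.

\subsection{Related literature}

The screening model is that of \citet{MR}, with ironing as in \citet{M} and
revenue curves as in \citet{BR}. \citet{RS} find the buyer-optimal signal
when the seller posts a single price. \citet{BHM} let the seller choose both
information and the menu, and obtain finite menus.

The closest work is \citet{K}, to whom the theorem is due. Several of our
ingredients also come from that paper. It shows that the mean is best reduced
where quality is lowest, and it applies Jensen's inequality to pooled blocks
of types. Lemma~\ref{lem:pool} applies these two ideas once, to the whole
distribution. That paper also reduces the problem to a ratio of payoff to
mean when the low valuation has no gains from trade. Plans make this
reduction valid for every low valuation. Our argument that exclusion and a
basic product cannot coexist, and our proof of the exclusion condition, are
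shortened versions of the corresponding arguments there.

Programs over values and virtual values appear in the analysis of market
segmentation by \citet{BHW} and in Section~6 of \citet{K}. What we add is a
program of this kind that is exact for a \emph{single} market, together with
the pointwise rule it implies. We derive that rule by the needle variations
of \citet{P}.

\section{Model}

We use the model of \citet{K}. A buyer with valuation $V\in\{a,1\}$ who pays
$T$ for quality $x\in[0,\bar Q]$ obtains $Vx-T$, and the seller obtains
$T-c(x)$. The prior mean is $m$, with $0\le a<m<1$. A designer publicly
chooses the buyer's signal structure. The seller then posts a
profit-maximizing menu without seeing the signal. The designer maximizes
consumer surplus plus $\beta$ times profit, where $0\le\beta<1$.

\begin{assumption}[Cost]\label{ass:cost}
The cost $c$ is $C^1$ on $[0,\bar Q]$ and $C^2$ on $(0,\bar Q]$, where
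$c''>0$. Also, $c(0)=c'(0)=0$, and $c'(\bar q)=1$ for some
$\bar q\in(0,\bar Q)$.
\end{assumption}

\begin{assumption}[Cost curvature]\label{ass:curv}
The cost is $C^3$ on $(0,\bar Q]$, and
$(2-\beta)c''(x)^2+[1-c'(x)]c'''(x)>0$ on $(0,\bar q)$.
\end{assumption}

Both assumptions hold throughout. On $[0,1]$, let $q=(c')^{-1}$ and
$\pi(\zeta)=\zeta q(\zeta)-c(q(\zeta))$, so that $\pi'=q$. Set $q=\pi=0$ at
negative arguments.

\subsection{Feasible learning}

Only the distribution $G$ of the buyer's posterior mean matters. With a
binary prior, $G$ is \emph{feasible} exactly when it is supported in $[a,1]$
and has mean $m$. We refer to a posterior mean as a \emph{value}.

\subsection{Screening and information design}

We rank buyers \emph{from the top}. The \emph{sorted version} of a bounded
random variable $X$ is the nonincreasing, left-continuous function
$s\mapsto\max\{x:\Pr(X\ge x)\ge s\}$ on $(0,1]$.

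Let $v$ be the sorted version of the value under $G$, and let $r$ be the
least concave majorant of the revenue curve $sv(s)$ on $[0,1]$. Then
$r(0)=0$ and $r(s)\le s$. Moreover, $r(s)=sv(s)$ at $s=1$ and at every $s$
near which $r$ is not affine. The left derivative $z$ of $r$ is the (ironed)
\emph{virtual value}. By the standard solution of the screening problem
\citep{MR,M}, every optimal menu supplies quality $q(z(s))$ at almost every
rank, earns profit $\int\pi(z)$, and leaves consumer surplus
$\int(v-z)q(z)$. As in Section~2.2 of \citet{K}, the designer's objective is
therefore
\begin{equation}\label{eq:J}
 J_\beta(G)=\int_0^1F(v(s),z(s))\dd s,
 \qquad F(y,\zeta):=(y-\zeta)q(\zeta)+\beta\pi(\zeta).
\end{equation}
Buyers with $z>0$ \emph{trade}, and the others are \emph{excluded}. An
\emph{optimum} is a feasible maximizer of $J_\beta$.

\paragraph{What curvature provides.}
For $\zeta>0$, the derivative of $F$ in its second argument is
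\begin{equation}\label{eq:Fz}
 F_2(y,\zeta)=(y-\zeta)q'(\zeta)-(1-\beta)q(\zeta).
\end{equation}
For $0<\zeta<1$ and $x=q(\zeta)$, the second derivative $F_{22}(y,\zeta)$ has
the opposite sign to $(2-\beta)c''(x)^2+(y-\zeta)c'''(x)$. This expression is
affine in $y$ and positive at both $y=\zeta$ and $y=1$. Hence $F(y,\cdot)$ is
strictly concave on $[0,y]$. For $\zeta>y$, \eqref{eq:Fz} gives
$F_2(y,\zeta)<F_2(y,y)$. A tangent at a point of $(0,y]$ thus lies above
$F(y,\cdot)$ on the whole unit interval:
\begin{equation}\label{eq:tangent}
 F(y,\zeta)<F(y,\zeta_0)+F_2(y,\zeta_0)(\zeta-\zeta_0)
 \qquad\text{for }0<\zeta_0\le y\le1,\quad
 \zeta\in[0,1]\setminus\{\zeta_0\}.
\end{equation}

\section{Optimal Learning with a Binary Prior}

\subsection{The optimal posterior distribution}

A \emph{lower trading atom} is an atom below one whose buyers trade. A
\emph{separating interval} is an interval of values on which quality strictly
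increases. Let $h(b):=b(1-\log b)=\int_0^1\min\{1,b/s\}\dd s$, which is
strictly increasing on $(0,1]$.

\begin{theorem}[\citealp{K}, Theorem~1]\label{thm:main}
Let $0\le\beta<1$, and let Assumptions~\ref{ass:cost} and~\ref{ass:curv}
hold.
\begin{enumerate}
\item[(i)] The lower part of any optimum takes one of three forms:
 \begin{enumerate}
 \item[(a)] an excluded atom at $a$, and no lower trading atom;
 \item[(b)] a single lower trading atom, and no exclusion;
 \item[(c)] no exclusion and no lower trading atom.
 \end{enumerate}
 The rest of the distribution is a nondegenerate separating interval ending
 in a positive atom at one, which receives quality $\bar q$. Along the
 interval, value, virtual value, and quality are continuous in rank and
 strictly increase toward the top. In its interior, the density is positive
 and continuous. In forms (a) and (b), there is a support gap between the
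 lower atom and the interval. In form (b), the virtual value jumps strictly
 upward across this gap.
\item[(ii)] There are $0<\overline a_E<\underline m_S<1$, determined by $c$
 and $\beta$, such that every optimum has form (b) when
 $\overline a_E<a<m<\underline m_S$. If also $m\ge h(a)$, its lower atom lies
 strictly above $a$.
\item[(iii)] There is $\bar m_E\in(0,1/2]$, determined by $c$ and $\beta$,
 such that every optimum has form (a) when $0<a<m<\bar m_E$ and $m\ge h(2a)$.
\end{enumerate}
\end{theorem}

The next three subsections state the steps of the argument.
Appendices~\ref{app:plans}--\ref{app:regimes} contain the proofs.

\subsection{Relaxing the seller's incentives}

Consider a joint distribution of $(Y,Z)$ on $[0,1]^2$. Let $v$ and $z$ be the
sorted versions of $Y$ and $Z$, and define the \emph{floor} and the
\emph{ceiling} by
\[
 b:=\E Z,\qquad w(s):=\frac1s\int_0^sz(u)\dd u.
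\]
The ceiling is continuous and nonincreasing, with $w\ge z$ and $w(1)=b$. We
call the distribution a \emph{plan} if
\begin{equation}\label{eq:plan}
 b\le v(s)\le w(s)\qquad\text{for all }s\in(0,1].
\end{equation}
Its mean is $M:=\E Y$ and its payoff is $J:=\E F(Y,Z)$. We identify a pair of
functions on $(0,1]$ with its distribution under a uniformly drawn rank.

The values and virtual values of a posterior distribution form a plan
whenever the virtual values are nonnegative. In a general plan, however, $Z$
need not be the virtual value of $Y$, nor even increase with it. This freedom
makes deviations easy to construct.

\begin{lemma}[Constructing plans]\label{lem:build}
\leavevmode
\begin{enumerate}
\item[(i)] Measurable functions $\tilde v,\tilde z:(0,1]\to[0,1]$ form a plan
 with floor $b=\int_0^1\tilde z$ if
 $b\le\tilde v(s)\le\max\{b,\frac1s\int_0^s\tilde z\}$ for all $s$.
\item[(ii)] Let $P$ be a plan with floor $B$, let $0<\rho<1$ and
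 $0\le\zeta\le B$, and put $b=\rho B+(1-\rho)\zeta$. Then the
 \emph{extension} $\rho P+(1-\rho)\delta_{(b,\zeta)}$ is a plan with floor
 $b$.
\item[(iii)] The plans with a given floor form a convex set.
\end{enumerate}
\end{lemma}

For example, for $0<e<1$, extending $\delta_{(1,1)}$ gives the plan
\begin{equation}\label{eq:Pe}
 P_e:=\tfrac12\delta_{(1,1)}+\tfrac12\delta_{((1+e)/2,\,e)},
 \qquad b=\frac{1+e}2,\quad M=\frac{3+e}4,\quad J\ge\frac{1-e}4\,q(e).
\end{equation}

\begin{lemma}[Pooling at one cutoff]\label{lem:pool}
For every plan there is a distribution $G$ with lowest value $b$, mean $M$,
nonnegative virtual values, and $J_\beta(G)\ge J$.
\end{lemma}

The distribution $G$ puts high-ranked buyers at the ceiling and all others at
the floor, with the cutoff chosen to preserve the mean. This shifts value
toward buyers who receive more quality. The seller then equalizes quality at
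the floor, which can only help the designer.

To account for exclusion, define
\[
 \lambda:=\frac{\sup\{J_\beta(G):G\text{ feasible}\}}{m-a},
 \qquad L:=J-\lambda(M-a).
\]
The \emph{trading plan} of $G$ is the distribution of value and virtual value
conditional on trade.

\begin{proposition}[Reduction to trading buyers]\label{prop:reduce}
We have $\lambda>0$, and
\begin{equation}\label{eq:L}
 L\le0\quad\text{for every plan with }b\ge a\text{ and }M\ge m.
\end{equation}
If an optimum serves a share $\sigma$ of buyers, then its excluded buyers
have value $a$, and its trading plan is a plan with
\[
 L=0,\qquad \sigma(M-a)=m-a,\qquad \sigma b\ge a,\qquad 0<b<M<h(b).
\]
\end{proposition}

In particular, exclusion ($\sigma<1$) implies $b>a$ and $M>m$.

\subsection{A pointwise rule for quality}

\begin{proposition}[The pointwise rule]\label{prop:rule}
Let $P=(v,z)$ be the trading plan of an optimum. There are real numbers
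$\theta$ and $\xi$, with $\theta=\lambda$ if $\sigma<1$, such that:
\begin{enumerate}
\item[(i)] $P$ maximizes $J-\theta M$ among all plans with floor $b$.
\item[(ii)] Almost everywhere, $v=w$ where $q(z)>\theta$, and $v=b$ where
 $q(z)<\theta$.
\item[(iii)] With $p:=\max\{q-\theta,0\}$ and
 $A(s):=\xi+\int_s^1p(z(u))\dd u/u$, the virtual value $z(s)$ at each
 $s\in(0,1]$ maximizes, over $\zeta\in[0,1]$,
 \[
  H_s(\zeta):=F(b,\zeta)+[w(s)-b]\,p(\zeta)+A(s)\zeta.
 \]
\end{enumerate}
\end{proposition}

The function $H_s$ has a floor branch and a ceiling branch:
\begin{equation}\label{eq:branches}
 H_s(\zeta)=\max\bigl\{F(b,\zeta),\ F(w(s),\zeta)-\theta[w(s)-b]\bigr\}
            +A(s)\zeta.
\end{equation}
Buyers on the floor branch all face the same maximization problem, so they
share one basic product. On the ceiling branch, $w$ and $A$ rise continuously
toward the top, and quality rises with them. Because $A$ grows without bound,
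quality reaches $\bar q$ while a positive share of buyers remains. The
branches meet at a convex kink, which cannot be a maximum. This is why
quality jumps above the basic product.

\subsection{Inclusion and exclusion}

Without a basic product, the price $\theta$ of mean is at most $q(b)$. When
$m$ is close to $a$, a three-point plan earns more than this per unit of
additional mean. This comparison gives the next result.

\begin{proposition}[A basic product at low means]\label{prop:diag}
For every $d\in(0,1)$ there is $\epsilon\in(0,1-d)$ such that every optimum
has form (b) when $d-\epsilon<a<m<d+\epsilon$.
\end{proposition}

Thus any $d\in(0,1)$ can serve as $\overline a_E$ in part~(ii). We prove the
last sentence of part~(ii) for every optimum of form (b), at any prior with
$a>0$. For part~(iii), a comparison with $P_{1/2}$ gives the explicit bound
$\bar m_E=c'(q(1/2)/14)$, which does not depend on $\beta$.

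The theorem asserts only that suitable constants exist. The original proof of
part~(ii) constructs particular ones, which rule out form (a) at all larger
$a$ and form (c) at all smaller $m$. Appendix~\ref{app:best} shows that
part~(ii) also holds with the best constants of this kind. That appendix is
not needed for Theorem~\ref{thm:main}.

\section{Conclusion}

The designer's payoff is not concave in the posterior distribution, but her
problem becomes linear once we condition on trade and fix the lowest trading
value. A single price on the mean then determines which buyers are pooled and
which are separated. Our relaxation uses the fact that a binary prior
restricts only the support and the mean of posterior values. We have not
addressed the results of \citet{K} on general finite priors or segmentation.

\section*{\LARGE Appendix}
\appendix

\section{Plans and posterior distributions}\label{app:plans}

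\subsection{Proof of Lemma~\ref{lem:build}}

\begin{proof}
The integral $R(s):=\int_0^sz$ of the sorted version of $Z$ is the largest
total of $Z$ over any subpopulation of mass $s$.

(i) The ceiling $w$ is therefore at least
$\max\{b,\frac1s\int_0^s\tilde z\}$, so $b\le\tilde v\le w$. Since $w$ is
continuous and nonincreasing, the sorted version of $\tilde v$ obeys the same
bounds.

(ii) Condition \eqref{eq:plan} involves only the marginals, so we may take
$P$ to be its sorted pair. Compress this pair into the ranks $(0,\rho]$,
assign $(b,\zeta)$ to the remaining ranks, and apply~(i).

(iii) Mixing preserves $\E Z=b$ and $Y\ge b$. Let $S(x)=\Pr(Y\ge x)$. Since
$v(s)\ge x$ exactly when $S(x)\ge s$, and $w$ is nonincreasing, the bound
$v\le w$ is equivalent to $R(S(x))\ge xS(x)$ for all $x\in[0,1]$. For a
mixture with weights $\alpha_i$, combining the best subpopulations of the
components gives
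\[
 R\Bigl(\sum_i\alpha_iS_i(x)\Bigr)\ge\sum_i\alpha_iR_i(S_i(x))
 \ge x\sum_i\alpha_iS_i(x).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pool}}

\begin{proof}
The rearrangement inequality \citep[Chapter~X]{HLP} gives
$\E[Yq(Z)]\le\int vq(z)$, so $J\le\int F(v,z)$. By \eqref{eq:plan}, some
$t\in[0,1]$ satisfies $\int_0^t(w-b)=M-b$. Let $G$ have sorted values
$\hat v=w$ on $(0,t]$ and $\hat v=b$ on $(t,1]$. The difference $\hat v-v$
integrates to zero, is nonnegative before $t$, and is nonpositive after $t$.
Since $q(z)$ is nonincreasing,
\[
 \int F(\hat v,z)-\int F(v,z)=\int(\hat v-v)q(z)\ge0.
\]

Obtain $\hat z$ by replacing $z$ on $(t,1]$ with its average there,
$\bar z\in[0,b]$. If $t=1$ or $\bar z=0$, nothing changes. Otherwise,
integrating \eqref{eq:tangent} with $y=b$ and $\zeta_0=\bar z$ over $(t,1]$
gives $\int F(\hat v,\hat z)\ge\int F(\hat v,z)$.

The function $\int_0^s\hat z$ is concave, lies above $s\hat v(s)$, equals it
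on $[0,t]\cup\{1\}$, and is affine on $[t,1]$. It is therefore the least
concave majorant. Thus $\hat z$ is the virtual value of $G$, and
$J_\beta(G)\ge J$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduce}}

\begin{proof}
\emph{Step 1: The bound.}
Take a plan with $b\ge a$ and $M\ge m$, and put $\rho=(m-a)/(M-a)$. It
suffices to find a feasible distribution with payoff at least $\rho J$. By
Lemma~\ref{lem:pool}, we may assume that the plan comes from a distribution
$G$ with nonnegative virtual values. If $\rho=1$, use $G$. Otherwise, let
$\zeta=(a-\rho b)/(1-\rho)\le a$ be the slope of the chord from
$(\rho,\rho b)$ to $(1,a)$.

If $\zeta\le0$, this chord continues the rescaled majorant $\rho r(s/\rho)$
concavely. Under the feasible distribution $\rho G+(1-\rho)\delta_a$, the
added buyers are then excluded and the others keep their virtual values, so
the payoff is $\rho J$. If $\zeta>0$, extend the plan by $(a,\zeta)$. The
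extension has floor $a$, mean $m$, and payoff
$\rho J+(1-\rho)F(a,\zeta)\ge\rho J$, and Lemma~\ref{lem:pool} applies. This
proves \eqref{eq:L}. Applying \eqref{eq:L} to the plan \eqref{eq:Pe} with
$e=m$ gives $\lambda>0$.

\emph{Step 2: The trading plan.}
Under any feasible $G$, the trading share $\sigma>0$ is the smallest
maximizer of $r$. Either $\sigma=1$ or $r$ is not affine near $\sigma$, so
$r(\sigma)=\sigma v(\sigma)$. On $(0,\sigma]$ we thus have
$r(\sigma)/\sigma\le v(s)\le r(s)/s$. After rescaling ranks, this is
\eqref{eq:plan} with $b=r(\sigma)/\sigma>0$. Also
$\sigma b=r(\sigma)\ge r(1)\ge a$.

Trading buyers have the highest values, so $M\ge m$. Moreover,
$\sigma(M-a)\le m-a$, with equality exactly when the excluded buyers have
value $a$. Hence
\[
 J_\beta(G)=\sigma J\le\lambda\sigma(M-a)\le\lambda(m-a).
\]
At an optimum both inequalities are equalities.

\emph{Step 3: The mean is interior.}
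Suppose that $M=b$ at an optimum. Then $Y=b\ge m$ almost surely, and
$J\le F(b,b)$ by \eqref{eq:tangent}. Since $F_2(b,b)<0$, some $\zeta\in(0,b)$
has $F(b,\zeta)>F(b,b)$. Put $B=\min\{1,b+\epsilon^2\}$, and extend
$\delta_{(B,B)}$ by a mass $\epsilon$ with virtual value $\zeta$. For small
$\epsilon>0$, the extension has floor above $a$. Its mean
$B-\epsilon^2(B-\zeta)$ is at least $m$ and equals $b+O(\epsilon^2)$. Its
payoff is
\[
 F(b,b)+\epsilon[F(b,\zeta)-F(b,b)]+O(\epsilon^2).
\]
It therefore has $L>0$, contrary to \eqref{eq:L}. So $b<M\le1$.

Finally, the trading plan has $z>0$ on $(0,1)$, so $sw(s)<b$ for $s<1$. Thus
$v\le\min\{1,b/s\}$, strictly on $(b,1)$, and $M<h(b)$.
\end{proof}

\section{The structure of every optimum}\label{app:structure}

In this appendix and the next, $P=(v,z)$ is the trading plan of an optimum,
with floor $b$, ceiling $w$, and mean $M$. Since $M>b$, the nonincreasing
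function $z$ is not constant. Consequently,
\begin{equation}\label{eq:basic}
 w(s)>b\ \text{ for all }s<1,\qquad
 0<z(s)<b<1\ \text{ for all }s<1\text{ close to one}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:rule}}

\begin{proof}
(i) Every plan with floor $b$ has mean in $[b,h(b)]$. The endpoints are
attained by $\delta_{(b,b)}$ and by the pair
$(\min\{1,b/s\},\mathbf 1_{\{s\le b\}})$. By Lemma~\ref{lem:build}(iii), the
supremum $W(\mu)$ of $J$ over plans with floor $b$ and mean $\mu$ is concave
on this interval. By Proposition~\ref{prop:reduce},
$W(\mu)\le\lambda(\mu-a)$ for $\mu\ge m$, and $P$ attains this bound at the
interior point $M$. Let $\theta$ be a supergradient of $W$ at $M$. If
$\sigma<1$, then $M>m$, so the bound holds on both sides of $M$ and we can
take $\theta=\lambda$.

(ii) For measurable $\tilde z:(0,1]\to[0,1]$ with integral $b$, write
$\tilde w(s)=\frac1s\int_0^s\tilde z$ and
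\[
 \mathcal L(\tilde z):=\int_0^1\bigl[F(b,\tilde z)+(\tilde w-b)p(\tilde z)\bigr]\dd s.
\]
Set $\tilde v=\max\{b,\tilde w\}$ where $q(\tilde z)>\theta$, and
$\tilde v=b$ elsewhere. By Lemma~\ref{lem:build}(i), this gives a plan with
floor $b$, for which $J-\theta(M-b)\ge\mathcal L(\tilde z)$. Part~(i) and
\eqref{eq:plan} now yield
\[
 \mathcal L(\tilde z)\le J(P)-\theta(M-b)
 =\int_0^1\bigl[F(b,z)+(v-b)(q(z)-\theta)\bigr]\dd s\le\mathcal L(z).
\]
Thus $z$ maximizes $\mathcal L$. Taking $\tilde z=z$ forces equality in the
last step, which is~(ii).

(iii) Write $H^0_s$ for $H_s$ with $\xi=0$. By Fubini's theorem,
\begin{equation}\label{eq:expand}
 \mathcal L(\tilde z)-\mathcal L(z)
 =\int_0^1\bigl[H^0_s(\tilde z(s))-H^0_s(z(s))\bigr]\dd s
  +\int_0^1(\tilde w-w)\bigl[p(\tilde z)-p(z)\bigr]\dd s.
\end{equation}
Take $s_1,s_2\in(0,1]$ and $\zeta_1,\zeta_2\in[0,1]$ with $\zeta_1>z(s_1)$
and $\zeta_2<z(s_2)$. Let $I_1,I_2$ be disjoint intervals shrinking to
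$s_1,s_2$ from the left, with lengths chosen so that
$\int_{I_1}(\zeta_1-z)=\int_{I_2}(z-\zeta_2)=:\eta>0$. Set $\tilde z=\zeta_i$
on $I_i$ and $\tilde z=z$ elsewhere. Both intervals have length $O(\eta)$, so
the last integral in \eqref{eq:expand} is $O(\eta^2)$. Divide by $\eta$ and
use left continuity of $z$ to obtain
\[
 \frac{H^0_{s_1}(\zeta_1)-H^0_{s_1}(z(s_1))}{\zeta_1-z(s_1)}
 \le
 \frac{H^0_{s_2}(\zeta_2)-H^0_{s_2}(z(s_2))}{\zeta_2-z(s_2)}.
\]
Both families of quotients are nonempty because $0<b<1$. Any number $-\xi$
between the supremum on the left and the infimum on the right gives~(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{proof}
Let $t:=\sup\{s:q(z(s))>\theta\}$, with $t=0$ if the set is empty.

\emph{Step 1: The lower atom.}
Suppose $t<1$. For $s>t$, we have $A(s)=\xi$, and $z(s)$ lies on the floor
branch of \eqref{eq:branches}. It therefore maximizes $F(b,\zeta)+\xi\zeta$
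over $[0,1]$. By \eqref{eq:basic}, this function has a maximizer
$z_0\in(0,b)$, so
\begin{equation}\label{eq:low}
 F_2(b,z_0)+\xi=0.
\end{equation}
By \eqref{eq:tangent}, the maximizer is unique. Thus $z=z_0$ on $(t,1]$, and
$t>0$ because $z$ is not constant.

If $q(z_0)=\theta$, then for $t<s<1$ the right derivative of $H_s$ at its
maximizer $z_0$ would be $[w(s)-b]q'(z_0)>0$. Hence
\begin{equation}\label{eq:gap}
 q(z_0)<\theta\le q(z(t)),
\end{equation}
where the second inequality follows from left continuity. By
Proposition~\ref{prop:rule}(ii), the ranks $(t,1]$ form a trading atom at
$b$.

\emph{Step 2: Continuity.}
Whether or not $t<1$, we now have $t>0$ and $v=w$ on $(0,t]$. For $s\le t$,
the virtual value $z(s)$ lies on the ceiling branch, so it maximizes
\[
 \Phi_s(\zeta):=F(w(s),\zeta)+A(s)\zeta
\]
over $[0,1]$. For $s<t$, so does the right limit $z(s+)$, because $w$ and $A$
are continuous. Both lie in $[0,w(s)]$, where $\Phi_s$ is strictly concave.
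They therefore coincide, and $z$ is continuous on $(0,t]$.

\emph{Step 3: The top atom.}
If $s<t$ and $z(s)<1$, the first-order condition and $z\le w$ give
\begin{equation}\label{eq:euler}
 A(s)=-F_2(w(s),z(s))<(1-\beta)\bar q.
\end{equation}
But $A(s)\to\infty$ as $s\downarrow0$, since $p(z)$ is positive and
nonincreasing on $(0,t)$. Hence $z=1$ exactly on some interval $(0,s_0]$,
with $0<s_0\le t$ and $s_0<1$. These buyers have value $w=1$ and receive
quality $\bar q$.

Suppose $s_0=t$. Then $t<1$, and $\zeta=1$ maximizes
$\Phi_t(\zeta)=F(1,\zeta)+\xi\zeta$. This requires $\xi\ge(1-\beta)\bar q$,
whereas \eqref{eq:low} and \eqref{eq:Fz} give $\xi<(1-\beta)q(z_0)$. So
$s_0<t$.

\emph{Step 4: Separation.}
On $(s_0,t)$ we have $z<w$. The functions $w$ and $A$ are $C^1$ there, with
\begin{equation}\label{eq:ode}
 sw'=z-w<0,\qquad sA'=\theta-q(z)<0.
\end{equation}
Since $F_2$ increases in its first argument, $F_2(w,z)+A$ would strictly
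decrease on any subinterval where $z$ is constant. By \eqref{eq:euler} it is
zero, so $z$ is strictly decreasing. Values therefore fill the separating
interval $[w(t),1)$, and $v$, $z$, and $q(z)$ are continuous and strictly
monotone along it. The density at $w(s)$ is $\sigma s/[w(s)-z(s)]$, which is
positive and continuous.

If $t<1$, the support gap is $(b,w(t))$, which is nonempty by
\eqref{eq:basic}, and \eqref{eq:gap} gives the jump in virtual value. If
$\sigma<1$, Proposition~\ref{prop:reduce} gives an excluded atom at $a$ and
the support gap $(a,b)$.

\emph{Step 5: The two lower atoms cannot coexist.}
Suppose $\sigma<1$ and $t<1$. Then $\theta=\lambda$, $b>a$, and $M>m$. The
ranks $(0,t]$, rescaled, form a plan $P'$ with floor $B=w(t)$, and $P$ is its
extension by $(b,z_0)$. For $y$ near $b$, extend $P'$ by $(y,z_0)$ instead,
giving $P'$ the weight $(y-z_0)/(B-z_0)$. The floor still exceeds $a$ and the
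mean still exceeds $m$. Multiplying \eqref{eq:L} by $B-z_0$ gives
\[
 (y-z_0)L(P')+(B-y)\bigl[F(y,z_0)-\lambda(y-a)\bigr]\le0,
\]
with equality at $y=b$. The left side is quadratic in $y$. Its leading
coefficient $\lambda-q(z_0)$ is positive by \eqref{eq:gap}, so it has no
local maximum, a contradiction.

The remaining cases are $\sigma<1=t$, $t<1=\sigma$, and $\sigma=t=1$. They
are forms (a), (b), and (c).
\end{proof}

\section{Conditions for a basic product and for exclusion}\label{app:regimes}

\subsection{Proofs of Proposition~\ref{prop:diag} and Theorem~\ref{thm:main}(ii)}

\begin{proof}
Fix $e\in(d,1)$ and put $B=(1+e)/2$. For $b$ near $d$ and small $\rho>0$,
consider the extension $T_b=\rho P_e+(1-\rho)\delta_{(b,\zeta)}$, where
$\zeta=(b-\rho B)/(1-\rho)$. Since $\E(Y-Z)=M(T_b)-b$ and $\pi$ is convex,
\begin{equation}\label{eq:test}
 J(T_b)-q(b)[M(T_b)-b]\ge\beta\pi(b)+\Gamma(b),
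\end{equation}
where
\[
 \Gamma(b):=\E\bigl[(Y-Z)(q(Z)-q(b))\bigr]
 =\rho\Bigl\{\tfrac{1-e}4\,[q(e)-q(b)]-(B-b)[q(b)-q(\zeta)]\Bigr\}.
\]
As $\rho\downarrow0$ we have $\zeta\to b$, so we can fix $\rho$ with
$\Gamma(d)>0$. Both $\Gamma(b)$ and $M(T_b)$ are continuous in $b$, and
$M(T_d)>d$.

Now consider an optimum at a prior $(a,m)$ near $(d,d)$. By
Proposition~\ref{prop:reduce}, $\sigma\ge a$, so $a\le b<M\le a+(m-a)/a$.
Thus $b$ and $M$ are near $d$. For all priors sufficiently close to $(d,d)$,
we therefore have $M<M(T_b)$ and $2\bar q(M-b)<\Gamma(b)$.

Suppose the optimum is not of form (b), so that $t=1$. Then
$\theta\le q(z(1))\le q(b)$. Proposition~\ref{prop:rule}(i) and
\eqref{eq:test} give
\[
 J(P)\ge J(T_b)-\theta[M(T_b)-M]\ge J(T_b)-q(b)[M(T_b)-b]
 \ge\beta\pi(b)+\Gamma(b).
\]
On the other hand, $v=w\ge z$, so
$F(v,z)\le\bar q(v-z)+\beta[\pi(b)+\bar q(v-b)]$. Integration gives
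$J(P)\le\beta\pi(b)+2\bar q(M-b)$, a contradiction. This proves
Proposition~\ref{prop:diag}.

For the theorem, take $\overline a_E=d$ and $\underline m_S=d+\epsilon$. In
any optimum of form (b), the lower atom is at $b$, and $m=M<h(b)$. Hence
$m\ge h(a)$ implies $b>a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

\begin{proof}
Set $\bar m_E=c'(q(1/2)/14)\in(0,1/2)$. Let $0<a<m<\bar m_E$ and
$m\ge h(2a)$. Applying \eqref{eq:L} to $P_{1/2}$ gives
$\lambda\ge q(1/2)/7>2q(m)$.

Suppose an optimum serves everyone. Then $h(b)>M=m\ge h(2a)$, so $v\ge b>2a$.
Take $u=t$ in form (b), and take $u<1$ close to one in form (c). In both
cases, $v=w$ on $(0,u]$ and $z<b<m$ on $(u,1]$. The ranks $(0,u]$, rescaled,
form a plan with floor at least $a$ and mean at least $m$. By \eqref{eq:L},
their contribution to $L(P)$ is nonpositive. On the other ranks,
$F(v,z)\le vq(z)\le vq(m)$ and $v-a\ge v/2$. Therefore
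\[
 0=L(P)\le\int_u^1v(s)\bigl[q(m)-\lambda/2\bigr]\dd s<0,
\]
a contradiction. By part~(i), every optimum has form (a).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Supplement: existence and the best inclusion bounds}\label{app:best}

\paragraph{Existence.}
Weak convergence implies almost everywhere convergence of sorted versions.
The plans with $b\ge a$ and $M\ge m$ therefore form a weakly compact set, on
which the continuous ratio $J/(M-a)$ attains a maximum $\lambda^*$. Step~2 of
the proof of Proposition~\ref{prop:reduce}, with $\lambda^*$ in place of
$\lambda$, bounds every feasible payoff by $\lambda^*(m-a)$. The construction
in Step~1 attains this bound. Hence an optimum exists.

\begin{proposition}[Ordering the two thresholds]\label{prop:best}
Let $a^*$ be the supremum of $a$ over priors with an optimum of form (a). Let
$m^*$ be the infimum of $m$ over priors with an optimum of form (c), or one
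if there are none. Then $0<a^*<m^*$.
\end{proposition}

Every optimum has form (b) when $a^*<a<m<m^*$. This region contains the one
constructed by \citet{K}, whose constants come from necessary conditions for
forms (a) and (c). The identity \eqref{eq:tail} below also appears in that
paper.

\begin{proof}
Existence and Theorem~\ref{thm:main}(iii) give $a^*>0$.

\emph{Form (a).}
Let $P'$, with floor $B$ and mean $M'$, be the trading plan of such an
optimum at $(a,m)$. Extend it by a vanishing mass with virtual value $\zeta$.
Since $L(P')=0$, \eqref{eq:L} gives
\begin{equation}\label{eq:E}
 F(B,\zeta)\le\lambda(B-a)=J(P')-\lambda(M'-B)\qquad(0\le\zeta\le B).
\end{equation}
Taking $\zeta=a$ gives $\lambda\ge q(a)$. Here $\lambda=\theta<\bar q$, so
$\zeta=a/2$ gives $(a/2)q(a/2)\le\bar q(1-a)$. Hence $a^*<1$.

\emph{Form (c).}
Now let $b,w,z,s_0,\theta,\xi,A$ refer to such an optimum, at any prior.
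Choose a continuous $k$ with compact support in $(s_0,1)$, $\int k=1$, and
$\int k(s)\log s\dd s=0$. For small $\epsilon>0$, pair $z+\epsilon k$ with
its running average. By \eqref{eq:basic} and Lemma~\ref{lem:build}(i), this
is a plan with floor $b+\epsilon$, and its mean is unchanged. By
\eqref{eq:euler}, its payoff has derivative $-\xi$ at $\epsilon=0$.
Lemma~\ref{lem:pool} and optimality give $\xi\ge0$, so $A\ge0$.

Next, at every rank $s$,
\begin{equation}\label{eq:tail}
 \int_0^s[F(w,z)-\theta w]\dd u=s\bigl[F(w,z)-\theta w-A\cdot(w-z)\bigr].
\end{equation}
This is immediate for $s\le s_0$. On $(s_0,1)$, the implicit function theorem
applied to \eqref{eq:euler} makes $z$ differentiable. By \eqref{eq:euler} and
\eqref{eq:ode}, the two sides then have the same derivative.

\emph{Comparison.}
Suppose $b<a$. Then $w(s)=B$ at some rank $s$. Replacing the ranks $(0,s]$ by
a compressed copy of $P'$ gives a plan with floor $b$, by
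Lemma~\ref{lem:build}(i). Proposition~\ref{prop:rule}(i), \eqref{eq:tail},
and \eqref{eq:E} imply
\[
 J(P')-\theta(M'-B)\le F(B,z(s))\le J(P')-\lambda(M'-B).
\]
Since $M'>B$, we get $\theta\ge\lambda\ge q(a)$, contrary to
$\theta\le q(b)<q(a)$.

Every optimum of form (c) thus has $b\ge a^*$. It remains optimal when the
low valuation is raised to $b$ and the mean is held fixed.
Proposition~\ref{prop:diag} with $d=a^*$ then bounds its mean below by
$a^*+\epsilon$, so $m^*>a^*$.
\end{proof}

\end{document}
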